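\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Nbb}{{\mathbb N}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Ybb}{{\mathbb Y}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\zl}{{\mathbb Z}_\ell}
\newcommand{\ql}{{\mathbb Q}_\ell}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\ffk}{{\mathfrak f}}
\newcommand{\zfk}{{\mathfrak z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\oi}{{\overrightarrow{01}}}
\newcommand{\io}{{\overrightarrow{10}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hpb}{\hfill $\Box$}

\title{On $\ell$-adic Galois measures and triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

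\begin{document}

\begin{abstract}
Let $\ga$ be an $\ell$-adic path on $\Pbb^1_{\bar\Qbb}\setminus\{0,1,\infty\}$ from $\oi$ to $z$.
The Galois action on $\ga$ is recorded by a power series $\Delta_\ga(\si)$ in two non-commuting variables.
Wojtkowiak proved that the coefficients of $\Delta_\ga(\si)$ and of its logarithm are integrals of explicit
polynomials against measures $G_r(z)$ and $K_r(z)$ on $(\zl)^r$, defined by a tower of cyclic coverings.
We show that these measures are the corner entries of one unipotent matrix and of its logarithm.
Their existence and the integral formulas then follow from a single identity, which is checked on generators.
For $r=1$ the same matrix gives the Bernoulli formulas leading to the Kubota--Leopoldt $L$-functions and to the
$\ell$-adic Hurwitz zeta functions.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

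\noindent{\bf 0.0 Review of results}
Let $\ga$ be an $\ell$-adic path from $\oi$ to a rational point $z$ of $\Pbb^1\setminus\{0,1,\infty\}$, and let
$\si\in G_\Qbb$. These data determine a series $\Delta_\ga(\si)\in\ql\{\{X,Y\}\}$.
Nakamura and Wojtkowiak \cite{NW1} showed that its polylogarithmic coefficients are moments of a measure on $\zl$,
and so recovered a formula of Gabber. The main theorem of Wojtkowiak's paper \cite{W1} (Theorem 2.5, together with
Proposition 2.3) treats all coefficients. It says that the coverings $\zfk\mapsto\zfk^{\ell^n}$ define measures
$G_r(z)$ and $K_r(z)$ on $(\zl)^r$, and that the coefficients of $\Delta_\ga(\si)$ and $\log\Delta_\ga(\si)$ at
$X^{a_0}YX^{a_1}\cdots YX^{a_r}$ are the integrals of
\begin{equation}\label{eq:P}
P_\ba(v):=\frac{(-v_1)^{a_0}(v_1-v_2)^{a_1}\cdots(v_{r-1}-v_r)^{a_{r-1}}v_r^{a_r}}{a_0!\,a_1!\cdots a_r!}
\end{equation}
against $G_r(z)$ and $K_r(z)$ respectively. This is Theorem 2.2 below.

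The proof in \cite{W1}, used again in \cite[Theorem 3.1]{W3}, is by approximation. One computes the transition maps
between the power series algebras of the tower and deduces the distribution relations. One bounds the denominators of
the coefficients uniformly in the level $n$. One writes a coefficient of level $0$ as a Riemann sum of level $n$ plus a
remainder. Finally one shows that the remainder tends to $0$.

Our proof needs none of these four steps. We send the two generators of the fundamental group to a diagonal matrix and
to the exponential of a Jordan block, both of size $r+1$, over the ring of measures on $(\zl)^r$. Every matrix entry is
then a measure by construction, so there is no distribution relation and no bound to establish. The Fourier transform
of the corner entry is computed exactly, by comparing two homomorphisms on generators (Proposition 1.2).
The constant term of the resulting identity says that this entry is Wojtkowiak's measure. The same identity at level
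$0$ is the integral formula.

Section 3 is a complement, not needed for the main theorem. With the $2\times2$ matrices we obtain the two Bernoulli
formulas by which the $\ell$-adic $L$-functions are recognized in \cite{W1}. This replaces the
Baker--Campbell--Hausdorff calculations of \cite[Section 10]{W1}.

Several ingredients are borrowed. Triangular representations of free groups go back to Magnus \cite{M}; for larger
matrices see \cite{GG}. For $r=1$ the corner entry is a Fox derivative, and pro-$\ell$ Fox calculus was brought into this
subject by Ihara \cite{I}. The coding of a word by a monomial in commuting variables $u_0,\ldots,u_r$ is customary in the
theory of multiple zeta values. We view the fundamental groups of the tower as subgroups of one group, as in
\cite[Section 2]{NW3}. That the integral formula is group-theoretical in nature is pointed out in the introduction of
\cite{W3}. Our contribution is the matrix description of $G_r(z)$ and $K_r(z)$ for all $r$ and the proof it gives.

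\medskip

\noindent{\bf 0.1 Notations and conventions}
The prime $\ell$ is arbitrary, $\Nbb$ contains $0$, $\bar\Qbb\subset\Cbb$ and $\xi_m=e^{2\pi\sqrt{-1}/m}$.
Fundamental groups and paths are pro-$\ell$. In a product $\be\cdot\al$ the path $\al$ comes first. Put
\[
V_n:=\Pbb^1_{\bar\Qbb}\setminus(\{0,\infty\}\cup\mu_{\ell^n}),\qquad \pi:=\pi_1(V_0,\oi).
\]
The group $\pi$ is free pro-$\ell$ on the standard positive loops $x$ and $y$ around $0$ and $1$.
Let $\ep:\pi\to\zl$ be the continuous homomorphism with $\ep(x)=1$ and $\ep(y)=0$.

The cyclic covering $V_n\to V_0$, $\zfk\mapsto\zfk^{\ell^n}$, identifies $\pi_1(V_n,\oi)$ with the subgroup
$\pi^{(n)}:=\ep^{-1}(\ell^n\zl)$. Its standard free generators are the Schreier generators
\[
x_n=x^{\ell^n},\qquad y_{n,i}=x^{-i}yx^{i}\quad(0\le i<\ell^n).
\]
Let $\ql\{\{\Ybb_n\}\}$ be the algebra of power series in the non-commuting letters $X_n$ and $Y_{n,i}$, $0\le i<\ell^n$,
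and let
\[
E_n:\pi^{(n)}\to\ql\{\{\Ybb_n\}\}^\times,\qquad E_n(x_n)=e^{X_n},\quad E_n(y_{n,i})=e^{Y_{n,i}},
\]
be the usual continuous homomorphism. For $n=0$ we write $E$, $X$, $Y$. The coefficient of a series $f$ at a word $w$ is
denoted by $\langle f,w\rangle$. Power series rings carry the topology of $\ell$-adic convergence of each coefficient.

\medskip

\noindent{\bf 0.2 Measures}
Fix $r\ge1$. A measure on $(\zl)^r$, that is, a bounded $\ql$-valued distribution, is an element of $R[1/\ell]$, where
\[
R:=\zl[[(\zl)^r]]=\varprojlim_n\zl[(\Zbb/\ell^n)^r]
\]
(see \cite[Chapter 4]{L} for $r=1$). The Dirac measure at $v=(v_1,\ldots,v_r)$ is written
$T^v=T_1^{v_1}\cdots T_r^{v_r}$. The product of measures is convolution, and for a continuous function $f$ the map
$\nu\mapsto\int f\,d\nu$ is continuous on $R$. Hence integration of a continuous character of $(\zl)^r$ is a
homomorphism of $\ql$-algebras, continuous on $R$.

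\section{A triangular representation of the fundamental group}

Our matrices have rows and columns numbered $0,\ldots,r$. The \emph{corner} of a matrix is its entry in position $(0,r)$.

Let $\Bc$ be the set of upper triangular matrices over $R[1/\ell]$ whose diagonal entries are Dirac measures and whose
$(j,k)$ entry lies in $\frac1{(k-j)!}R$ for $j<k$. Because binomial coefficients are integers, $\Bc$ is a group.
It is profinite, and it is built by successive extensions from the diagonal group $((\zl)^r)^{r+1}$ and from copies of
the additive group $R$, one superdiagonal at a time. Thus $\Bc$ is a pro-$\ell$ group, and the following definition
makes sense.

\medskip

\noindent{\bf Definition 1.1.}
Let $J$ be the matrix with entries $1$ in the positions $(j-1,j)$ and $0$ elsewhere. We denote by $\rho:\pi\to\Bc$ the
continuous homomorphism such that
\[
\rho(x)=D:=\diag(1,\;T_1,\;T_1T_2,\;\ldots,\;T_1T_2\cdots T_r),\qquad \rho(y)=e^J.
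\]

\medskip

If $\ep(g)=0$, then $g$ lies in every $\pi^{(n)}$ and the matrix $\rho(g)$ is unipotent. So $\log\rho(g)$ is a finite sum,
and its entries are measures as well.

For $\ba=(a_0,\ldots,a_r)\in\Nbb^{r+1}$ and $\bi=(i_1,\ldots,i_r)$ with $0\le i_j<\ell^n$ we put
\[
w(\bi,\ba):=X_n^{a_0}Y_{n,i_1}X_n^{a_1}\cdots Y_{n,i_r}X_n^{a_r}.
\]

\medskip

\noindent{\bf Proposition 1.2.}
Let $g\in\pi$ satisfy $\ep(g)=0$. Let $\varphi$ be either the identity or the logarithm, and let the measure $\nu$ be the
corner of $\varphi(\rho(g))$. Then for all $n$, $\bi$ and $\ba$,
\begin{equation}\label{eq:main}
\big\langle\varphi(E_n(g)),\,w(\bi,\ba)\big\rangle
=\int_{\bi+\ell^n(\zl)^r}P_\ba\Big(\frac{v-\bi}{\ell^n}\Big)\,d\nu(v).
\end{equation}

\medskip

\noindent{\bf Proof.}
We work over the commutative ring
\[
A:=\big(\ql[t_1,\ldots,t_r]/(t_1^{\ell^n}-1,\ldots,t_r^{\ell^n}-1)\big)[[u_0,\ldots,u_r]].
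\]
Put $L(v):=\sum_{j=1}^rv_j(u_j-u_{j-1})$, so that $e^{L(v)}=\sum_\ba P_\ba(v)u^\ba$ by \eqref{eq:P}.
By 0.2 the Fourier transform
\[
\Phi:R[1/\ell]\to A,\qquad \Phi(\eta):=\int_{(\zl)^r}t^v\,e^{L(v)/\ell^n}\,d\eta(v),
\]
is an algebra homomorphism. We apply it to matrices entry by entry.

Put $U:=\diag(u_0,\ldots,u_r)$ and $J_i:=D^{-i}JD^{i}$. The only non-zero entries of $J_i$ are the $T_j^{\,i}$ in the
positions $(j-1,j)$. Consider the substitution
\[
S:\quad X_n\mapsto U,\qquad Y_{n,i}\mapsto\Phi(J_i).
\]
A word with $d$ letters $X_n$ and $s$ other letters goes to a matrix supported on the $s$-th superdiagonal, with entries
of order at least $d$ in $u$. Hence $S$ defines a continuous algebra homomorphism on $\ql\{\{\Ybb_n\}\}$. Only the words
with $s=r$ contribute to the corner, and
\begin{equation}\label{eq:corner}
\text{the corner of }S(w(\bi,\ba))\ \text{ is }\ u^\ba\,\Phi(T^\bi)=u^\ba\,t^\bi e^{L(\bi)/\ell^n}.
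\end{equation}

Since $\Phi(T_j^{\ell^n})=e^{u_j-u_{j-1}}$, we have $\Phi(\rho(x_n))=e^{-u_0}e^U$. Also $\Phi(\rho(y_{n,i}))=e^{\Phi(J_i)}$.
Therefore
\begin{equation}\label{eq:key}
\Phi(\rho(g'))=e^{-\ep(g')u_0/\ell^n}\,S(E_n(g'))\qquad\text{for all }g'\in\pi^{(n)},
\end{equation}
because both sides are continuous homomorphisms and they agree on the generators.

For $g'=g$ the scalar factor is $1$. As $\Phi$ and $S$ commute with $\varphi$, we obtain
$\Phi(\varphi(\rho(g)))=S(\varphi(E_n(g)))$. By \eqref{eq:corner} the equality of the corners reads
\[
\int_{(\zl)^r}t^v\,e^{L(v)/\ell^n}\,d\nu(v)
=\sum_{\bi,\ba}\big\langle\varphi(E_n(g)),w(\bi,\ba)\big\rangle\,u^\ba\,t^\bi e^{L(\bi)/\ell^n}.
\]
Take the coefficient of $t^\bi$, multiply it by $e^{-L(\bi)/\ell^n}$, and take the coefficient of $u^\ba$.
The result is \eqref{eq:main}. \hpb

\section{Measures associated to a path}

Let $F\subset\bar\Qbb$ be a number field; \cite[Theorem 2.5]{W1} is stated for $F=\Qbb$. Let $z$ be a point or a tangential
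point of $\Pbb^1\setminus\{0,1,\infty\}$ defined over $F$, let $\ga$ be an $\ell$-adic path on $V_0$ from $\oi$ to $z$, and
let $\si\in G_F$. Put
\[
\ffk_\ga:=\ga^{-1}\cdot\si(\ga)\in\pi,\qquad \ka_\ga:=\ep(\ffk_\ga)\in\zl.
\]
Thus $\ka_\ga$ is the value at $\si$ of the Kummer character of $z$, the roots of $z$ being taken along $\ga$.

\medskip

\noindent{\bf Definition 2.1.} (\cite[Definition 2.1]{W1})
Let $\ga_n$ and $\ga_{n,\si}$ be the paths on $V_n$ which start at $\oi$ and lie over $\ga$ and $\ga\cdot x^{\ka_\ga}$
respectively. One sets
\[
\Delta_{\ga_n}(\si):=E_n\big(\ga_{n,\si}^{-1}\cdot\si(\ga_n)\big).
\]
In particular $\Delta_\ga(\si)=e^{-\ka_\ga X}E(\ffk_\ga)$.

\medskip

The $\ga_n$ form the compatible family of paths of \cite{W1}. The path $\ga_{n,\si}$ is written out there as the lift of
$x^{\ka_\ga}$ followed by a rotated copy of $\ga_n$.

\medskip

\noindent{\bf Theorem 2.2.} (\cite[Proposition 2.3 and Theorem 2.5]{W1})
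Let $r\ge1$.
\begin{enumerate}
\item[i)] There are measures $G_r(z)$ and $K_r(z)$ on $(\zl)^r$, depending on $\ga$ and $\si$, such that for all $n\ge0$ and
$0\le i_1,\ldots,i_r<\ell^n$,
\begin{align*}
G_r(z)\big(\bi+\ell^n(\zl)^r\big)&=\langle\Delta_{\ga_n}(\si),\,Y_{n,i_1}\cdots Y_{n,i_r}\rangle,\\
K_r(z)\big(\bi+\ell^n(\zl)^r\big)&=\langle\log\Delta_{\ga_n}(\si),\,Y_{n,i_1}\cdots Y_{n,i_r}\rangle.
\end{align*}
\item[ii)] For every word $w=X^{a_0}YX^{a_1}\cdots YX^{a_r}$, with $P_\ba$ as in \eqref{eq:P},
\[
\langle\Delta_\ga(\si),w\rangle=\int_{(\zl)^r}P_\ba\,dG_r(z),\qquad
\langle\log\Delta_\ga(\si),w\rangle=\int_{(\zl)^r}P_\ba\,dK_r(z).
\]
\end{enumerate}

\medskip

\noindent{\bf Proof.}
The pointed covering $(V_n,\oi)\to(V_0,\oi)$ is defined over $\Qbb$. Hence it maps the loop
$\ga_{n,\si}^{-1}\cdot\si(\ga_n)$ to
\[
g:=(\ga\cdot x^{\ka_\ga})^{-1}\cdot\si(\ga)=x^{-\ka_\ga}\ffk_\ga .
\]
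So $\ep(g)=0$ and $\Delta_{\ga_n}(\si)=E_n(g)$ for every $n$. Let $G_r(z)$ and $K_r(z)$ be the corners of $\rho(g)$ and
$\log\rho(g)$. Then i) is the case $\ba=0$ of \eqref{eq:main}, and ii) is the case $n=0$. \hpb

\medskip

\noindent{\bf Remark 2.3.}
\begin{enumerate}
\item[i)] Each power of $\rho(g)-1$ is an integral combination of elements of $\Bc$, so its corner lies in $\frac1{r!}R$.
Hence $r!\,G_r(z)$ and $r!\operatorname{lcm}(1,\ldots,r)\,K_r(z)$ take values in $\zl$. The denominator given in \cite{W1}
is $(r!)^r$.
\item[ii)] For general $n$ and $\ba$, formula \eqref{eq:main} expresses the coefficients at every level of the tower as
integrals. For the real path from $\oi$ to $\io$ and $\varphi$ the identity, this is \cite[Theorem 3.1]{W3}.
\end{enumerate}

\section{Inversion and Bernoulli numbers}

Now let $r=1$ and $T:=T_1$. The ring $R=\zl[[T-1]]$ is a domain. We denote by $\nu\mapsto\nu^*$ its involution
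$T\mapsto T^{-1}$. Let $\psi(g)$ be the corner of $\rho(g)$. Matrix multiplication gives
\begin{equation}\label{eq:psi}
\psi(gg')=\psi(g)T^{\ep(g')}+\psi(g').
\end{equation}
In particular, for $a\in\zl$,
\[
\psi(x^a)=0,\qquad\psi(y^a)=a,\qquad\psi((xy)^a)=\frac{T^a-1}{T-1}.
\]
Write $K_\ga$ for the measure $K_1(z)$ of the path $\ga$, and put $li_k(z)_\ga:=\langle\log\Delta_\ga(\si),YX^{k-1}\rangle$.
By Theorem 2.2 and its proof,
\begin{equation}\label{eq:K}
K_\ga=\psi(\ffk_\ga),\qquad K_\ga\big|_{T=e^u}=\sum_{k\ge1}li_k(z)_\ga\,u^{k-1}.
\end{equation}

Let $h(\zfk):=1/\zfk$. Let $p$ be the real path from $\oi$ to $\io$, let $s$ be the half-turn around $1$ which starts at
$\io$ and passes through the lower half-plane, and let $\Gamma:=h(p)^{-1}\cdot s\cdot p$. The automorphism
$\theta(g):=\Gamma^{-1}\cdot h(g)\cdot\Gamma$ of $\pi$ fixes $y$ and sends $x$ to the loop $(xy)^{-1}$ around $\infty$.

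Let $\chi\in\zl^\times$ be the value of the cyclotomic character at $\si$. We use the standard facts that $\si$ commutes
with $h$, and that it raises the small loop at a rational tangential point to the power $\chi$ (see \cite{D}, \cite{I1}).

The next result is the inversion formula of \cite[6.3]{NW2}, written for measures. The idea of extracting Bernoulli numbers
from the relation between the loops around $0$, $1$ and $\infty$ is classical (compare \cite{D}, \cite{I1}).

\medskip

\noindent{\bf Proposition 3.1.}
The path $\bar\ga:=h(\ga)\cdot\Gamma$ from $\oi$ to $h(z)$ satisfies
\[
K_{\bar\ga}=K_\ga^*+\frac{T^{-\ka_\ga}}{T-1}-\frac{\chi}{T^\chi-1}.
\]

\medskip

\noindent{\bf Proof.}
The continuations of $\zfk^{1/\ell^n}$ along $p$ and $\Gamma$ have rational coefficients as series in $1-\zfk$ and $1/\zfk$
respectively. Hence $\ep(\ffk_p)=\ep(\ffk_\Gamma)=0$. The relation $\si(x)\si(y)=\si(xy)$ reads
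\[
x^\chi\cdot\ffk_p^{-1}y^\chi\,\ffk_p=\ffk_\Gamma^{-1}(xy)^\chi\,\ffk_\Gamma .
\]
Applying \eqref{eq:psi} we find $\chi=\frac{T^\chi-1}{T-1}-(T^\chi-1)\psi(\ffk_\Gamma)$, that is,
\[
\psi(\ffk_\Gamma)=\frac1{T-1}-\frac\chi{T^\chi-1}.
\]
Next, for every $g\in\pi$,
\[
\psi(\theta(g))=\psi(g)^*+\frac{T^{-\ep(g)}-1}{T-1}.
\]
Indeed, both sides are continuous maps $c:\pi\to R$ with $c(gg')=c(g)T^{-\ep(g')}+c(g')$, and they agree on $x$ and $y$.
Finally $\ffk_{\bar\ga}=\theta(\ffk_\ga)\,\ffk_\Gamma$, so $K_{\bar\ga}=\psi(\theta(\ffk_\ga))+\psi(\ffk_\Gamma)$. \hpb

\medskip

Let $m$ be prime to $\ell$ and let $0<i<m$. Let $\al_i$ be the path from $\oi$ which turns around $0$ through the angle
$2\pi\cdot\frac im$ and then runs radially to $\xi_m^i$. Put $\be_i:=\al_i\cdot x^{-i/m}$.

\medskip

\noindent{\bf Corollary 3.2.} (\cite[formula (1) and Theorem 10.2]{W1})
Let $k\ge1$, and let $B_k$ and $B_k(\cdot)$ be the Bernoulli numbers and polynomials.
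\begin{enumerate}
\item[i)] For $\si\in G_\Qbb$,
\[
li_{2k}(\io)_p=\frac{B_{2k}}{2\cdot(2k)!}\,(1-\chi^{2k}).
\]
\item[ii)] For $\si\in G_{\Qbb(\mu_m)}$,
\[
li_k(\xi_m^{-i})_{\be_{m-i}}+(-1)^k\,li_k(\xi_m^i)_{\be_i}=\frac{B_k(i/m)}{k!}\,(1-\chi^k).
\]
\end{enumerate}
All these paths have $\ka=0$, so $li_k$ coincides here with the function $l_k$ of \cite{W1}.

\medskip

\noindent{\bf Proof.}
We have $\bar p=s\cdot p$. The path $s$ stays in an infinitesimal neighbourhood of $1$, so $\ffk_{\bar p}=y^c\,\ffk_p$ for
some $c\in\zl$. Proposition 3.1 gives
\[
K_p-K_p^*+c=\frac1{T-1}-\frac\chi{T^\chi-1}.
\]
Put $T=e^u$. By \eqref{eq:K}, the coefficient of $u^{2k-1}$ yields i).

For ii) we specialize the inversion formula to roots of unity, as is done in \cite{NW3}. Put $b:=i/m\in\zl$.
Along $\al_i$ the function $\zfk^{1/\ell^n}$ reaches the value $\xi_{m\ell^n}^i$, whence $\ka_{\al_i}=b(\chi-1)$.
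The paths $\bar\al_i$ and $\al_{m-i}\cdot x^{-1}$ are equal, since both can be deformed to leave $\oi$ through the lower
half-plane and then stay in the simply connected domain $\Cbb\setminus[0,\infty)$. So $\be_{m-i}=\bar\al_i\cdot x^b$.
For any path $\ga$ and $a\in\zl$ we have $\ffk_{\ga\cdot x^a}=x^{-a}\,\ffk_\ga\,x^{a\chi}$, and therefore
\[
\ka_{\ga\cdot x^a}=\ka_\ga+a(\chi-1),\qquad K_{\ga\cdot x^a}=T^{a\chi}K_\ga .
\]
Thus $\ka_{\be_i}=0$. Proposition 3.1 for $\ga=\al_i$, multiplied by $T^{b\chi}$, becomes
\[
K_{\be_{m-i}}-K_{\be_i}^*=\frac{T^b}{T-1}-\frac{\chi\,T^{b\chi}}{T^\chi-1},
\]
an identity also found in \cite[Corollary 3.6]{W2}. Put $T=e^u$ and use
$e^{bu}/(e^u-1)=\sum_{k\ge0}B_k(b)u^{k-1}/k!$. The coefficient of $u^{k-1}$ yields ii). \hpb

\begin{thebibliography}{NW3}

\bibitem[D]{D} {\sc P. Deligne}, Le groupe fondamental de la droite projective moins trois points,
{\it in} Galois Groups over $\Qbb$, MSRI Publications 16, Springer, 1989, pp. 79--297.

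\bibitem[GG]{GG} {\sc C. K. Gupta, N. D. Gupta}, Generalized Magnus embeddings and some applications,
Math. Z. 160 (1978), pp. 75--87.

\bibitem[I1]{I} {\sc Y. Ihara}, Profinite braid groups, Galois representations and complex multiplications,
Annals of Math. 123 (1986), pp. 43--106.

\bibitem[I2]{I1} {\sc Y. Ihara}, Braids, Galois groups, and some arithmetic functions,
Proc. Int. Congress of Math., Kyoto 1990, Springer, pp. 99--120.

\bibitem[L]{L} {\sc S. Lang}, Cyclotomic Fields I and II, Springer, 1990.

\bibitem[M]{M} {\sc W. Magnus}, On a theorem of Marshall Hall, Annals of Math. 40 (1939), pp. 764--768.

\bibitem[NW1]{NW1} {\sc H. Nakamura, Z. Wojtkowiak}, On explicit formulae for $l$-adic polylogarithms,
Proc. Sympos. Pure Math. 70, AMS, 2002, pp. 285--294.

\bibitem[NW2]{NW2} {\sc H. Nakamura, Z. Wojtkowiak}, Tensor and homotopy criteria for functional equations of
$\ell$-adic and classical iterated integrals, {\it in} Non-abelian Fundamental Groups and Iwasawa Theory,
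London Math. Soc. Lecture Note Series 393, 2012, pp. 258--310.

\bibitem[NW3]{NW3} {\sc H. Nakamura, Z. Wojtkowiak}, On adelic Hurwitz zeta measures, arXiv:1711.03505.

\bibitem[W1]{W1} {\sc Z. Wojtkowiak}, On $\ell$-adic Galois L-functions, arXiv:1403.2209.
Statement numbers refer to the version of March 2014.

\bibitem[W2]{W2} {\sc Z. Wojtkowiak}, A polylogarithmic measure associated with a path on
$\Pbb^1\setminus\{0,1,\infty\}$ and a $p$-adic Hurwitz zeta function, arXiv:1410.6018.

\bibitem[W3]{W3} {\sc Z. Wojtkowiak}, Octagonal relations, arXiv:2503.04719.

\end{thebibliography}

\end{document}
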